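\documentclass[12pt]{article}
\usepackage{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumerate}
\usepackage{sectsty}
\sectionfont{\normalsize\bfseries}
\subsectionfont{\normalsize\bfseries}

\newtheorem{theorem}{Theorem}
\numberwithin{theorem}{section}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\head}{head}
\DeclareMathOperator{\tr}{tr}
\newcommand{\Sym}{\mathfrak{S}}

\begin{document}

\title{Counterexamples to the Local Conjecture of Holm and Willems on Brauer Character Degrees}
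\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
{\footnotesize Let $k$ be an algebraically closed field of characteristic $p>0$. Let $B$ be a block of a finite group over $k$, with defect group $D$ and with $l(B)$ irreducible modules. In 2007, Holm and Willems conjectured that the squares of the dimensions of these modules add up to at least $\dim B/(l(B)|D|)$. We show that this conjecture is false for $p=2$ and for $p=3$, and that it remains false when $l(B)$ is replaced by any polynomial in $l(B)$. The counterexamples are explicit blocks of wreath products, which we study by a count of composition factors from Clifford theory. We then prove that, for any prime $p$, the conjecture is equivalent to the same inequality without the factor $l(B)$ for the blocks of quasi-simple groups.}
\end{abstract}

\section{Introduction}

Let $k$ be an algebraically closed field of characteristic $p>0$. All groups in this paper are finite, and all modules are finite-dimensional left modules. Given a non-zero finite-dimensional $k$-algebra $A$ with radical $J(A)$, let $l(A)$ be the number of isomorphism classes of irreducible $A$-modules, and set
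$$\sigma(A)=\sum_{V}(\dim V)^2=\dim A/J(A), \qquad \tau(A)=\frac{\dim A}{\sigma(A)},$$
where $V$ runs over these classes.\footnote{If $B$ is a block of a group algebra, then $\dim B$ is the sum of the squared degrees of its ordinary irreducible characters, and $\sigma(B)$ is the corresponding sum for its irreducible Brauer characters.} The Local Conjecture of Holm and Willems \cite{hw} predicts that $\tau(B)\leq l(B)|D|$ for every block $B$ with defect group $D$. \\

We disprove this conjecture by a count in wreath products which resembles the principal series count of Shalotenko \cite{shalotenko} for groups of Lie type. In Section 4, we bound the sum of the squared dimensions of the modules in one series. In Section 5, we show that a single block $b$ with defect group $P$ and $\tau(b)>|P|$ produces a sequence of blocks along which $\tau(B)/(l(B)^a|D|)$ tends to infinity for every fixed $a$. In Section 6, we exhibit such blocks $b$ for $p=2$ and $p=3$. In particular, for every $n\geq 18000$, the conjecture fails for the principal $2$-block of $(A_5)^5\wr\Sym_n$ and for a $3$-block of $(2.A_7)^4\wr\Sym_n$. In Section 7, we let $p$ be arbitrary and prove that the conjecture holds at $p$ if and only if $\tau(B)\leq|D|$ for all blocks of quasi-simple groups with center of order prime to $p$. We do not decide whether this condition holds for any $p\geq 5$.

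\section{Motivation}

When $p\nmid |G|$, the group algebra $kG$ is semisimple and $\sigma(kG)=|G|$. For general $G$, Willems \cite{willems} conjectured that $\sigma(kG)\geq |G|_{p'}$, with equality exactly when $G$ has a normal Sylow $p$-subgroup. Tong-Viet \cite{tongviet} reduced this global conjecture to quasi-simple groups, and Malle \cite{malle} proved it for $p=2$. \\

The obvious blockwise analog of Willems's inequality is $\tau(B)\leq |D|$. This is known to fail for some $2$-blocks, and Holm and Willems proposed the following statement instead.

\begin{conjecture}\label{conj}(Local Conjecture, \cite{hw})
If $B$ is a block of $kG$ with defect group $D$, then
$$\frac{\dim B}{l(B)\,|D|}\leq \sigma(B),$$
with equality if and only if $l(B)=1$.
\end{conjecture}

They proved it for blocks with one irreducible module, for blocks of $p$-solvable groups, for blocks with cyclic defect groups, and for tame blocks. They also asked whether the Cartan matrix $C$ of $B$ always satisfies $\tr C\leq l(B)|D|$, which would imply their inequality. Navarro and Sambale \cite{ns} answered that question negatively, but Conjecture \ref{conj} itself remained open. In 2026, Li and Zhang \cite{lz} studied a weaker inequality involving the sectional rank of $D$. They reduced it to quasi-simple groups when $D$ is abelian, and they proved it for $2$-blocks with non-trivial abelian defect groups. \\

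Our argument shares a feature with the bounds on $\Ext^1$ in \cite{shalotenko}. Let $G$ be a finite group of Lie type in non-defining characteristic, with maximal torus $T$ and Weyl group $W$. In \cite[Lemma 5.1, Thm. 5.5]{shalotenko}, the composition factors of a principal series module $R_T^G(X)$ are counted by restricting back to $T$ and applying the Mackey formula. The outcome involves only $W$ and the inertia group of $X$, however large $T$ may be. The same count works when $T$ is a non-abelian normal subgroup with quotient $W$. We take $W=\Sym_n$ and let $T$ be a large direct power of a group which violates the inequality $\tau\leq|D|$. The violation grows with $T$, as in the familiar tensor power trick, while the $p$-part of $|W|$ stays the same. At the same time, the action of $W$ gathers the irreducible modules into so few series that $l(B)$ is subexponential in $n$.

\section{Series of Irreducible Modules over a Normal Subgroup}

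The results recalled in this section are classical; see \cite{clifford}, \cite[Sec. 15]{alperin}, \cite[Ch. 8, 9]{navarro}, and \cite[Sec. 6.8]{linckelmann}. Let $T$ be a normal subgroup of $G$, and let $W=G/T$.

\subsection{Induction and the Mackey Decomposition}

Let $X$ be an irreducible $kT$-module, and write $R(X)=\Ind_T^G X$. The inertia group of $X$ is $W(X)=\{w\in W \mid {}^wX\cong X\}$, and $G_X$ denotes its preimage in $G$. The Mackey formula reads
\begin{equation}\label{mackey}
\Res^G_T R(X)\cong\bigoplus_{w\in W}{}^wX.
\end{equation}
The series $\Irr_k(G|X)$ is the set of irreducible $kG$-modules, up to isomorphism, which occur in the head of $R(X)$.

\begin{proposition}\label{clifford}(Clifford theory)
\begin{enumerate}[(a)]
\item The series $\Irr_k(G|X)$, with $X$ running over representatives of the $W$-orbits of irreducible $kT$-modules, partition the irreducible $kG$-modules.
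\item Let $V\in\Irr_k(G|X)$, and let $m_V=\dim\Hom_{kT}(X,V)=[\head R(X):V]$. Then $\Res^G_TV$ is the direct sum of $m_V$ copies of each of the $[W:W(X)]$ distinct conjugates of $X$.
\item The module $X$ extends to a projective representation $\hat X$ of $G_X$. For a suitable $2$-cocycle $\alpha$ of $W(X)$, the functor $U\mapsto\Ind_{G_X}^G(\hat X\otimes U)$ is an equivalence from the category of $k_\alpha W(X)$-modules to the category of $kG$-modules whose restriction to $T$ is a direct sum of conjugates of $X$. If $X$ extends to a $kG_X$-module, then $\alpha$ may be taken to be trivial.
\item Under these equivalences, $kG/J(kT)kG$ is a direct product of full matrix algebras over the algebras $k_\alpha W(X)$, with one factor for each $W$-orbit.
\end{enumerate}
\end{proposition}

The twisted group algebra $k_\alpha W(X)$ is a sum of blocks of $k\hat W$, where $\hat W$ is a central extension of $W(X)$ by a finite $p'$-group.

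\subsection{Covering Blocks}

\begin{proposition}\label{blocks}
Let $c$ be a block of $kT$ with defect group $Q$, and let $B$ be a block of $kG$ which covers $c$ and has defect group $D$.
\begin{enumerate}[(a)]
\item Let $I$ be the stabilizer of $c$ in $G$. Then $B\cong\Mat_{[G:I]}(B')$ for a block $B'$ of $kI$ which has a defect group in common with $B$.
\item If $c$ is $G$-stable, then $D\cap T$ is a defect group of $c$.
\item If $C_G(Q)\leq T$, then $B$ is the only block of $kG$ which covers $c$.
\end{enumerate}
\end{proposition}

\subsection{Some Properties of $\tau$}

For non-zero finite-dimensional $k$-algebras $A$ and $A'$, it follows from the definitions that
$$\tau(A\otimes A')=\tau(A)\tau(A'),\qquad \tau(\Mat_n(A))=\tau(A),\qquad \tau(A\times A')\leq\max(\tau(A),\tau(A')).$$
If a block $B$ with defect group $D$ has $l(B)=1$, then its Cartan matrix is $(|D|)$, and so $\tau(B)=|D|$.

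\section{A Bound on the Sum of the Squared Dimensions in a Series}

We keep the notation of Section 3. The following lemma is an easy piece of Clifford theory. Its proof resembles the count used in \cite[Lemma 5.1]{shalotenko}.

\begin{lemma}\label{count}
If $X$ is an irreducible $kT$-module, then
$$\sum_{V\in\Irr_k(G|X)}(\dim V)^2\leq [W:W(X)]\,|W|\,(\dim X)^2.$$
\end{lemma}

\begin{proof}
We compute the multiplicity of $X$ in $\Res^G_TR(X)$ in two ways. By (\ref{mackey}), it is $|W(X)|$. On the other hand, restriction is exact, so each composition factor $V\in\Irr_k(G|X)$ of $R(X)$ contributes $m_V$ to it. Since $[R(X):V]\geq[\head R(X):V]=m_V$, we obtain
$$|W(X)|\geq\sum_{V\in\Irr_k(G|X)}[R(X):V]\,m_V\geq\sum_{V\in\Irr_k(G|X)}m_V^2.$$
By Proposition \ref{clifford}(b), $\dim V=m_V[W:W(X)]\dim X$. The lemma follows on multiplying by $[W:W(X)]^2(\dim X)^2$.
\end{proof}

\begin{corollary}\label{monotone}
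Let $c$ be a $G$-stable block of $kT$, and suppose that only one block $B$ of $kG$ covers $c$. Then $\tau(B)\geq\tau(c)$.
\end{corollary}

\begin{proof}
The hypotheses say that $B=kG\cdot 1_c$, where $1_c$ is the block idempotent of $c$. Hence $\dim B=|W|\dim c$, and the irreducible $B$-modules are the members of the series $\Irr_k(G|X)$ with $X$ in $c$. The orbit of $X$ has $[W:W(X)]$ elements. Summing Lemma \ref{count} over the orbits therefore gives $\sigma(B)\leq|W|\sigma(c)$.
\end{proof}

\section{A Lower Bound on $\tau(B)$ for Blocks of Wreath Products}

In this section, $b$ is a block of a group $H$ with defect group $P\neq 1$, and we put
$$\rho=\frac{\tau(b)}{|P|}.$$
Given positive integers $m$ and $n$, let
$$T=(H^m)^n,\qquad W=\Sym_n,\qquad G=H^m\wr\Sym_n=T\rtimes W.$$
Thus, $W$ permutes the $n$ copies of $H^m$. The algebra $c=b^{\otimes mn}$ is a $G$-stable block of $kT$ with defect group $Q=(P^m)^n$. We first estimate the two quantities in the denominator of Conjecture \ref{conj}.

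\begin{lemma}\label{defect}
Exactly one block $B_{m,n}$ of $kG$ covers $c$. Its defect groups $D_{m,n}$ satisfy $|D_{m,n}|\leq|P|^{mn}\,p^{n/(p-1)}$.
\end{lemma}

\begin{proof}
An element $g\in G\setminus T$ conjugates some copy of $H^m$ onto a different copy. Since $Q$ meets each copy non-trivially, $g$ does not centralize $Q$. Thus $C_G(Q)\leq T$, and uniqueness follows from Proposition \ref{blocks}(c). By Proposition \ref{blocks}(b), $|D_{m,n}\cap T|=|P|^{mn}$. Finally, $D_{m,n}T/T$ is a $p$-subgroup of $\Sym_n$, and $(n!)_p\leq p^{n/(p-1)}$.
\end{proof}

\begin{lemma}\label{few}
Let $L=l(b)^m$. Then $l(B_{m,n})\leq\exp\big(\pi\sqrt{2Ln/3}\big)$.
\end{lemma}

\begin{proof}
Let $X_1,\ldots,X_L$ be the irreducible $b^{\otimes m}$-modules. The $W$-orbits of irreducible $c$-modules are represented by the modules
$$X=X_1^{\otimes n_1}\otimes\cdots\otimes X_L^{\otimes n_L},\qquad n_1+\cdots+n_L=n.$$
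Here $W(X)=\Sym_{n_1}\times\cdots\times\Sym_{n_L}$, and $X$ extends to $G_X$ by permuting equal tensor factors. By Proposition \ref{clifford}(c), $\Irr_k(G|X)$ is in bijection with the set of irreducible $kW(X)$-modules. It therefore has at most $\mathcal P(n_1)\cdots\mathcal P(n_L)$ elements, where $\mathcal P(j)$ is the number of partitions of $j$. Consequently, for every real $t>0$,
$$l(B_{m,n})\,e^{-tn}\leq\Big(\sum_{j\geq0}\mathcal P(j)e^{-tj}\Big)^L=\prod_{i\geq1}(1-e^{-ti})^{-L}.$$
Expanding the logarithms, we find
$$-\sum_{i\geq1}\log(1-e^{-ti})=\sum_{j\geq1}\frac{1}{j(e^{tj}-1)}\leq\sum_{j\geq1}\frac{1}{tj^2}=\frac{\pi^2}{6t}.$$
Thus $\log l(B_{m,n})\leq tn+L\pi^2/(6t)$, and we take $t=\pi\sqrt{L/(6n)}$.
\end{proof}

\begin{theorem}\label{amplify}
Let $\kappa=m\log\rho-\dfrac{\log p}{p-1}$. For every $n\geq1$ and every real $a\geq0$,
$$\frac{\tau(B_{m,n})}{l(B_{m,n})^a\,|D_{m,n}|}\ \geq\ \exp\Big(\kappa n-a\pi\sqrt{2\,l(b)^m\,n/3}\Big).$$
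\end{theorem}

\begin{proof}
By Lemma \ref{defect} and Corollary \ref{monotone},
$$\tau(B_{m,n})\geq\tau(c)=\tau(b)^{mn}=\rho^{mn}|P|^{mn}.$$
Dividing by the bound on $|D_{m,n}|$ in Lemma \ref{defect} gives $\tau(B_{m,n})/|D_{m,n}|\geq e^{\kappa n}$. Now apply Lemma \ref{few}.
\end{proof}

\begin{corollary}\label{poly}
Suppose that some block $b$ in characteristic $p$, with defect group $P$, satisfies $\tau(b)>|P|$. Then there is an integer $m$ such that, for every $a\geq 0$,
$$\frac{\tau(B_{m,n})}{l(B_{m,n})^a\,|D_{m,n}|}\longrightarrow\infty\qquad\text{as } n\to\infty.$$
\end{corollary}

\begin{proof}
A block of defect zero has $\tau=1$, so $P\neq1$. Since $\rho>1$, we may fix $m$ so large that $\kappa>0$.
\end{proof}

\section{Explicit Counterexamples in Characteristics $2$ and $3$}

It remains to find blocks with $\rho>1$. The character degrees below are recorded in \cite{atlas} and \cite{modatlas}. We include the short derivations of the modular data which we need.

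\begin{example}\label{a5}
$H=A_5$, $p=2$ \\

The ordinary irreducible characters have degrees $1,3,3,4,5$. The character of degree $4$ has defect zero, and the other four form the principal block $b$. Thus $\dim b=44$ and $|P|=4$. \\

Since $H\cong{\rm SL}_2(4)$, the four irreducible $kH$-modules are the trivial module, the natural module and its Frobenius twist, and the projective Steinberg module of dimension $4$. Hence $l(b)=3$ and $\sigma(b)=1+4+4=9$, and
$$\rho=\frac{44}{9\cdot4}=\frac{11}{9}.$$
\end{example}

\begin{example}\label{a7}
$H=2.A_7$, $p=3$ \\

There are seven faithful ordinary irreducible characters. The table gives their values on representatives of the $3$-regular classes of $A_7$, lifted to $H$; we omit the class of involutions, on which they all vanish. Here $z=(1+\sqrt{-7})/2$.

\begin{center}
\begin{tabular}{c|ccccc}
order in $A_7$ & $1$ & $4$ & $5$ & $7$ & $7$ \\
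\hline
$\xi$ & $4$ & $0$ & $-1$ & $z$ & $\bar z$ \\
$\bar\xi$ & $4$ & $0$ & $-1$ & $\bar z$ & $z$ \\
$\eta_\pm$ & $14$ & $\pm\sqrt2$ & $-1$ & $0$ & $0$ \\
$\gamma_1,\gamma_2$ & $20$ & $0$ & $0$ & $-1$ & $-1$ \\
$\theta$ & $36$ & $0$ & $1$ & $1$ & $1$ \\
\end{tabular}
\end{center}

There are five faithful irreducible Brauer characters, one for each column, and $\theta$ has defect zero. From now on, we restrict all characters to $3$-regular elements. \\

Since $H$ is perfect, its representations have determinant $1$. So a faithful Brauer character has even degree, and it is real if its degree is $2$. As $\xi$ is not real, $\xi$ and $\bar\xi$ are distinct irreducible Brauer characters. The table shows that
$$\eta_++\eta_-=\gamma_i+\xi+\bar\xi\qquad(i=1,2).$$
Hence one of $\eta_\pm$ contains $\xi$, and it also contains $\bar\xi$ because it is real. The outer automorphism of $H$ interchanges $\eta_+$ with $\eta_-$ and $\xi$ with $\bar\xi$. Therefore, there are Brauer characters $\delta_\pm$ of degree $6$ with
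$$\eta_\pm=\xi+\bar\xi+\delta_\pm,\qquad \gamma_i=\xi+\bar\xi+\delta_++\delta_-.$$
It follows that the six characters other than $\theta$ form one block $b$, with
$$\dim b=2(4^2+14^2+20^2)=1224,\qquad l(b)=4,\qquad\sigma(b)\leq2(4^2+6^2)=104.$$
Since $b$ contains a character of degree prime to $3$, we have $|P|=9$. Thus\footnote{The characters $\delta_\pm$ are in fact irreducible \cite{modatlas}, so that equality holds.}
$$\rho\geq\frac{1224}{104\cdot9}=\frac{17}{13}.$$
\end{example}

\begin{theorem}\label{main}
Conjecture \ref{conj} is false for $p=2$ and for $p=3$. More precisely, the following hold for every $n\geq18000$.
\begin{enumerate}[(a)]
\item The principal $2$-block $B$ of $(A_5)^5\wr\Sym_n$, with defect group $D$, satisfies
$$\frac{\dim B}{l(B)\,|D|}\ \geq\ e^{0.3n-40\sqrt n}\,\sigma(B)\ >\ \sigma(B).$$
\item Let $b$ be the block of Example \ref{a7}. The $3$-block $B$ of $(2.A_7)^4\wr\Sym_n$ which covers $b^{\otimes 4n}$, with defect group $D$, satisfies
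$$\frac{\dim B}{l(B)\,|D|}\ \geq\ e^{0.5n-42\sqrt n}\,\sigma(B)\ >\ \sigma(B).$$
\end{enumerate}
In both families, $\tau(B)/(l(B)^a|D|)\to\infty$ as $n\to\infty$, for every fixed $a\geq 0$.
\end{theorem}

\begin{proof}
(a) Apply Theorem \ref{amplify} to the block of Example \ref{a5}, with $m=5$. Here $B_{5,n}$ is the principal block, since it is the only block covering the principal block of $T$. We have
$$e^\kappa=\frac12\Big(\frac{11}{9}\Big)^5=\frac{161051}{118098}>1.36>e^{0.3},\qquad \pi\sqrt{2\cdot3^5/3}=\pi\sqrt{162}<40.$$
Moreover, $0.3n>40\sqrt n$ as soon as $n>(400/3)^2$, and $(400/3)^2<18000$. \\

(b) Apply Theorem \ref{amplify} to the block of Example \ref{a7}, with $m=4$. This time
$$e^\kappa\geq\frac1{\sqrt3}\Big(\frac{17}{13}\Big)^4=\frac{83521}{28561\sqrt3}>1.68>e^{0.5},\qquad\pi\sqrt{2\cdot4^4/3}<42,$$
and $0.5n>42\sqrt n$ as soon as $n>84^2=7056$. \\

In both cases $\kappa>0$, so the last assertion also follows from Theorem \ref{amplify}.
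\end{proof}

\noindent{\bf Remark.} Let $C$ be the Cartan matrix of $B$, and let $d$ be the column vector of the dimensions of the irreducible $B$-modules. Then $\tau(B)=d^tCd/d^td\leq\tr C$, because $C$ is positive definite. So these blocks also violate every inequality of the form $\tr C\leq a\,l(B)^a|D|$. The case $a=1$ is the one refuted in \cite{ns}.

\section{A Reduction of the Local Conjecture to Quasi-Simple Groups}

Now let $p$ be any prime. Corollary \ref{poly} shows that the factor $l(B)$ does not really weaken the conjecture. Once it is removed, the inequality is well suited to induction on normal subgroups. The argument below belongs to the same circle of ideas as the reductions in \cite{tongviet} and \cite{lz}. It places no restriction on the defect groups.

\begin{proposition}\label{step}
Let $T$ be a normal subgroup of $G$, let $c$ be a $G$-stable block of $kT$, and let $B$ be a block of $kG$ which covers $c$ and has defect group $D$. Then there are a central extension $\hat W$ of a subgroup of $G/T$ by a $p'$-group, and a block $\beta$ of $k\hat W$ with defect group $D'$, such that
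$$\tau(B)\leq\tau(c)\,\tau(\beta)\qquad\text{and}\qquad|D'|\leq[D:D\cap T].$$
\end{proposition}

\begin{proof}
As a $(kT,kT)$-bimodule, $kG\cdot1_c$ is the direct sum of the bimodules $cg$, where $g$ runs over coset representatives of $T$ in $G$. Each $cg$ is the indecomposable bimodule $c$, twisted on the right by an automorphism. Since $B$ is a bimodule direct summand of $kG\cdot 1_c$, the Krull--Schmidt theorem shows that $B\cong c^{\oplus M}$ as a left $kT$-module, for some $M\geq1$. \\

Let $\bar B=B/J(kT)B$. Then $\dim B=M\dim c$ and $\dim\bar B=M\sigma(c)$. Also $\sigma(\bar B)=\sigma(B)$, because $J(kT)B$ is a nilpotent two-sided ideal. Hence
$$\tau(B)=\tau(c)\,\tau(\bar B).$$
The algebra $\bar B$ is a direct factor of $kG/J(kT)kG$. By Proposition \ref{clifford}(d), it is a product of matrix algebras over certain blocks of the algebras $k_\alpha W(X)$. Among these blocks, choose $\beta$ with $\tau(\beta)$ maximal, so that $\tau(\bar B)\leq\tau(\beta)$. We regard $\beta$ as a block of the corresponding central extension $\hat W$ of $W(X)$. \\

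It remains to bound $|D'|$. Let $U$ be an irreducible $\beta$-module of height zero, so that $U$ has vertex $D'$. Put $Y=\hat X\otimes U$ and $V=\Ind_{G_X}^GY$. Then $V$ lies in $B$, so it is relatively $DT$-projective. The irreducible $kG_X$-module $Y$ is a direct summand of $\Res^G_{G_X}V$. By the Mackey formula, $Y$ is therefore relatively projective with respect to $K=G_X\cap{}^g(DT)$ for some $g\in G$. Note that $T\leq K$ and $[K:T]\leq[D:D\cap T]$. \\

By Higman's criterion, ${\rm id}_Y={\rm Tr}_K^{G_X}(f)$ for some $f\in\End_{kK}(Y)$. Schur's lemma gives $\End_{kT}(Y)=1\otimes\End_k(U)$, and this identification respects the conjugation actions of $W(X)$. Hence ${\rm id}_U={\rm Tr}_{K/T}^{W(X)}(f')$ for some $K/T$-invariant $f'\in\End_k(U)$. So $U$ is relatively projective with respect to the preimage of $K/T$ in $\hat W$. The Sylow $p$-subgroups of this preimage have order at most $[K:T]$, and it follows that $|D'|\leq[K:T]\leq[D:D\cap T]$.
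\end{proof}

\begin{theorem}\label{equiv}
For a prime $p$, the following statements are equivalent. In each of them, $D$ denotes a defect group of $B$.
\begin{enumerate}[(a)]
\item Conjecture \ref{conj} holds for all $p$-blocks of all finite groups.
\item There is a constant $a>0$ such that $\tau(B)\leq a\,l(B)^a|D|$ for all $p$-blocks $B$ of all finite groups.
\item $\tau(B)\leq|D|$ for all $p$-blocks $B$ of all finite groups.
\item $\tau(B)\leq|D|$ for all $p$-blocks $B$ of all quasi-simple groups with center of order prime to $p$.
\end{enumerate}
\end{theorem}

\begin{proof}
Clearly (a) implies (b), and (b) implies (c) by Corollary \ref{poly}. Assume (c). If $l(B)>1$, then $\tau(B)\leq|D|<l(B)|D|$, and if $l(B)=1$, then $\tau(B)=|D|$. So (a) holds, including its assertion about equality. Since (d) is a special case of (c), it remains to deduce (c) from (d). \\

Let $B$ be a block of $kG$, and let $Z$ be a central $p'$-subgroup of $G$. We prove that $\tau(B)\leq|D|$ by induction on $[G:Z]$, for all such pairs $(G,Z)$ at once. If $G/Z$ is cyclic, then $G$ is abelian and $B\cong kD$. If $G/Z$ is non-abelian simple, then $G=G'Z$, where the derived subgroup $G'$ is quasi-simple with center $G'\cap Z$. In this case, $B$ is isomorphic to a block of $kG'$ with the same defect groups, and (d) applies. \\

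Otherwise, $G$ has a normal subgroup $T$ with $Z<T<G$. Let $c$ be a block of $kT$ covered by $B$, and let $I$ be its stabilizer. If $I<G$, we are done by Proposition \ref{blocks}(a) and the inductive hypothesis for $(I,Z)$. So, assume that $c$ is $G$-stable, and let $\beta$ be as in Proposition \ref{step}. The inductive hypothesis applies to $c$ because $[T:Z]<[G:Z]$. It applies to $\beta$ because $\hat W$ has a central $p'$-subgroup of index at most $[G:T]<[G:Z]$. Using Proposition \ref{blocks}(b), we conclude that
$$\tau(B)\leq\tau(c)\,\tau(\beta)\leq|D\cap T|\,|D'|\leq|D|. \eqno\qedhere$$
\end{proof}

\begin{corollary}
If Conjecture \ref{conj} holds for all $p$-blocks, then Willems's inequality $\sigma(kG)\geq|G|_{p'}$ holds in characteristic $p$ for every finite group $G$.
\end{corollary}

\begin{proof}
By Theorem \ref{equiv}(c), $\dim B\leq|G|_p\,\sigma(B)$ for every block $B$ of $kG$. Now sum over the blocks.
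\end{proof}

\section{Conclusion and Outlook}

The Local Conjecture is false, and no polynomial in $l(B)$ can repair it. For $p=2$, it fails for principal blocks, even though the global conjecture is a theorem at that prime \cite{malle}. Two questions are left open by our work. \\

The first concerns the primes $p\geq5$. By Theorem \ref{equiv}, the conjecture fails at $p$ precisely when some block of a quasi-simple group with center of order prime to $p$ has $\tau(B)>|D|$. We do not know such a block for any $p\geq5$. Ruling one out would require lower bounds for Brauer character degrees in every block of these groups. \\

The second concerns abelian defect groups. Our construction uses the full symmetric group to keep $l(B)$ small, and the resulting defect groups are non-abelian. It therefore does not decide Conjecture \ref{conj} for blocks with abelian defect groups, nor does it decide the weaker inequality of \cite{lz}.

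\begin{thebibliography}{99}

\bibitem{alperin} J. L. Alperin, \emph{Local Representation Theory}, Cambridge University Press, 1986.

\bibitem{clifford} A. H. Clifford, Representations induced in an invariant subgroup, \emph{Ann. of Math.} 38 (1937), 533--550.

\bibitem{atlas} J. H. Conway, R. T. Curtis, S. P. Norton, R. A. Parker, and R. A. Wilson, \emph{Atlas of Finite Groups}, Clarendon Press, Oxford, 1985.

\bibitem{hw} T. Holm and W. Willems, A local conjecture on Brauer character degrees of finite groups, \emph{Trans. Amer. Math. Soc.} 359 (2007), 591--603; arXiv:math/0404483.

\bibitem{modatlas} C. Jansen, K. Lux, R. Parker, and R. Wilson, \emph{An Atlas of Brauer Characters}, Clarendon Press, Oxford, 1995.

\bibitem{lz} H. Li and K. Zhang, On the sum of squares of irreducible Brauer character degrees in blocks, arXiv:2604.10903 (2026).

\bibitem{linckelmann} M. Linckelmann, \emph{The Block Theory of Finite Group Algebras}, Vol. II, Cambridge University Press, 2018.

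\bibitem{malle} G. Malle, On Willems' conjecture on Brauer character degrees, \emph{Adv. Math.} 380 (2021), 107609.

\bibitem{navarro} G. Navarro, \emph{Characters and Blocks of Finite Groups}, Cambridge University Press, 1998.

\bibitem{ns} G. Navarro and B. Sambale, A counterexample to Feit's Problem VIII on decomposition numbers, \emph{J. Algebra} 477 (2017), 494--495.

\bibitem{shalotenko} V. Shalotenko, Bounds on the dimension of Ext for finite groups of Lie type, arXiv:1810.11570 (2018).

\bibitem{tongviet} H. P. Tong-Viet, Some conjectures on Brauer character degrees, \emph{J. Algebra} 550 (2020), 210--218.

\bibitem{willems} W. Willems, On degrees of irreducible Brauer characters, \emph{Trans. Amer. Math. Soc.} 357 (2005), 2379--2387.

\end{thebibliography}

\end{document}
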